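\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of Strichartz estimates for Schr\"odinger equations with variable coefficients and potentials of linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
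We give a short proof of Mizutani's local-in-time Strichartz estimates for long-range metrics with potentials of at most linear growth. One oscillatory integral, treated by one integration-by-parts formula, gives both the estimate near infinity and the estimate on compact sets, for all admissible pairs. For metrics which are not asymptotically flat, the estimate on compact sets was originally stated under the non-trapping condition alone. We show that it is false in that form, and prove it under Doi's convexity condition, which every long-range metric satisfies.
\end{abstract}

\section{Introduction}
This paper concerns Strichartz estimates for the solution $u(t)=e^{-itH}u_0$ of
\[
i\partial_tu=Hu,\quad u|_{t=0}=u_0\in L^2(\R^d),\qquad
H=-\frac12\sum_{j,k=1}^d\partial_{x_j}a^{jk}(x)\partial_{x_k}+V(x),
\]
where $d\ge1$. The coefficients are smooth and real, and the matrix $a(x)=(a^{jk}(x))$ is symmetric with $C^{-1}\Id\le a(x)\le C\Id$. Their behavior at infinity is prescribed as follows.

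\begin{assumption}\label{A}
For some $\mu,\nu\ge0$ and every multi-index $\alpha$,
\[
|\partial^\alpha(a(x)-\Id)|\le C_\alpha\jb{x}^{-\mu-|\alpha|},\qquad
|\partial^\alpha V(x)|\le C_\alpha\jb{x}^{2-\nu-|\alpha|}.
\]
\end{assumption}

As usual, $H$ also stands for the self-adjoint closure of its restriction to $C_0^\infty(\R^d)$. A pair $(p,q)$ is \emph{admissible} if
\[
2\le p,q\le\infty,\qquad \frac2p+\frac dq=\frac d2,\qquad (d,p,q)\ne(2,2,\infty).
\]
For such pairs the free propagator maps $L^2$ into $L^p(\R;L^q)$, by the work of Strichartz \cite{Str}, Ginibre-Velo \cite{GV} and Keel-Tao \cite{KT}. When $a=\Id$ and $V$ grows at most quadratically, the same is true locally in time, thanks to Fujiwara's description of the fundamental solution \cite{Fu}; see also Yajima \cite{Ya}.

For variable coefficients, estimates without loss were obtained by Staffilani-Tataru \cite{ST}, Robbiano-Zuily \cite{RZ}, Hassell-Tao-Wunsch \cite{HTW} and Bouclet-Tzvetkov \cite{BT}, and globally in time by Tataru \cite{Ta} and Marzuola-Metcalfe-Tataru \cite{MMT}. On compact manifolds one has estimates with loss, due to Burq-G\'erard-Tzvetkov \cite{BGT}. Mizutani \cite{M1} combined long-range metrics with potentials of linear growth. In \cite{M2} he added the endpoint, as well as subquadratic and magnetic potentials, which we do not consider. Both papers use a Littlewood-Paley inequality adapted to the operator, an Isozaki-Kitada parametrix for a truncated potential, a comparison of the truncated and the true evolution, and a separate WKB parametrix far from the origin. Our purpose is to prove the theorem of \cite{M1} without these steps.

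Let $k(x,\xi)=\frac12a(x)\xi\cdot\xi$, and let $H_k=\partial_\xi k\cdot\partial_x-\partial_xk\cdot\partial_\xi$ be its Hamilton vector field. We call $k$ \emph{non-trapping} if $|x(t)|\to\infty$ as $t\to\pm\infty$ along every integral curve of $H_k$ with $\xi\neq0$. Two further notions enter the statement. One is the local smoothing estimate
\begin{equation}\label{LS}
\int_{-T}^T\norm{\jb{D}^{1/2}\chi u(t)}_{L^2}^2\,dt\le C_{T,\chi}\norm{u_0}_{L^2}^2,\qquad T>0,\quad\chi\in C_0^\infty(\R^d;\R).
\end{equation}
The other is the convexity condition of Doi \cite{Doi}.

\begin{assumption}\label{B}
There are $c>0$ and $f\in C^\infty(\R^d;\R)$ such that $f\to+\infty$ at infinity, $\partial^\alpha f$ is bounded for $|\alpha|\ge2$, and $H_k^2f\ge c|\xi|^2$ for large $|x|$.
\end{assumption}

If $\mu>0$, this holds with $f=|x|^2$, since $H_k^2|x|^2=2|a\xi|^2+O(\jb{x}^{-\mu})|\xi|^2$.

\begin{theorem}\label{main}
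Let $T>0$ and let $(p,q)$ be any admissible pair.

\emph{(i)} Let Assumption \ref{A} hold with $\mu>0$ and $\nu\ge1$. There is $R_0>0$, depending only on $H$, such that
\begin{equation}\label{ext}
\norm{e^{-itH}u_0}_{L^p([-T,T];L^q(|x|\ge R_0))}\le C_T\norm{u_0}_{L^2}.
\end{equation}

\emph{(ii)} Let Assumption \ref{A} hold with $\mu=\nu=0$. If $k$ is non-trapping and satisfies Assumption \ref{B}, or more generally if \eqref{LS} holds, then for every $\chi\in C_0^\infty(\R^d)$
\begin{equation}\label{loc}
\norm{\chi e^{-itH}u_0}_{L^p([-T,T];L^q(\R^d))}\le C_{T,\chi}\norm{u_0}_{L^2}.
\end{equation}

Consequently, if $\mu>0$, $\nu\ge1$ and $k$ is non-trapping, then
\[
\norm{e^{-itH}u_0}_{L^p([-T,T];L^q(\R^d))}\le C_T\norm{u_0}_{L^2}.
\]
\end{theorem}

Part (i) and the final assertion are those of \cite[Theorem 1.1]{M1}, with the restriction $p\neq2$ removed. The pair $(p,q)=(4,\infty)$ for $d=1$, which the Littlewood-Paley inequalities of \cite{M1,M2} do not reach, is included.

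Part (ii) differs from \cite{M1} in one hypothesis. There \eqref{loc} is stated under the non-trapping condition alone, and is deduced from the smoothing effect of \cite{Doi}. Doi's theorem, however, assumes convexity near infinity, and Assumption \ref{B} does appear in the later paper \cite{M2}. Theorem \ref{main} (ii) covers every operator for which the smoothing effect used in \cite{M1} is valid. The literal statement cannot be proved, because it is false:

\begin{proposition}\label{counter}
Let $d=3$ and $V=0$. There is a uniformly elliptic matrix $a$, satisfying Assumption \ref{A} with $\mu=0$, such that $k$ is non-trapping but, for some $\chi$, \eqref{loc} fails for every $T>0$ and every admissible pair with $q>2$.
\end{proposition}

We now describe the proof and the plan of the paper. We follow the solution issued from a single point $y$, with frequency near $\xi_0/h$. If $y$ is far out and $y\cdot\xi_0\ge0$, then at time $ht$ this solution lies in a ball on which $|x|$ is comparable to $\jb{y}+t$. On that ball the forces due to the metric and to the potential both have a small integral in $t$. One construction therefore works for all such $y$ and for $0\le t\lesssim h^{-1}$. For bounded $y$ the same construction works for small $t$. Since $y$ is only a parameter, we need no eikonal equation and no $L^2$-theory of Fourier integral operators. Moreover, different dyadic frequencies arrive at different distances from $y$. Their kernels can thus be summed before the Keel-Tao theorem is applied, and this replaces the Littlewood-Paley inequality.

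Section \ref{reduction} reduces the theorem to two estimates for these solutions, and Section \ref{parametrix} proves them. Parts (i) and (ii) are concluded in Sections \ref{proof_i} and \ref{proof_ii}. Pseudodifferential calculus occurs only in the proof of \eqref{LS}, which we include rather than quote. Appendix \ref{appendix} contains the proof of Proposition \ref{counter} and is not used elsewhere.

Several ingredients are borrowed. Our phase is a real version of the phases of Laptev-Safarov-Vassiliev \cite{LSV} and Laptev-Sigal \cite{LaS}. Trading decay in space for decay in time along outgoing orbits is standard in long-range scattering \cite{DG}, and a time-dependent outgoing parametrix, built by phase space transforms, is central in \cite{Ta}. The use of the adjoint to obtain the second sign of time comes from \cite{BT}. The recovery of the local estimate from short time intervals and smoothing comes from \cite{ST}; see also \cite{BGT}. The proof of \eqref{LS} is a variant of Doi's commutator argument.

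We write $\norm{\cdot}$ and $(\cdot,\cdot)$ for the norm and the inner product of $L^2(\R^d)$, $D=-i\partial$, and $\jb{x}=(1+|x|^2)^{1/2}$. The notation $A\lesssim B$ means $A\le CB$ with $C$ independent of $h$, of the space and time variables, and of $u_0$. We fix an even $\phi\in C_0^\infty((-2,2))$, equal to $1$ on $[-1,1]$ and non-increasing on $[0,\infty)$.

\section{Reduction to semi-classical estimates}\label{reduction}
The parameter $h$ runs over the numbers $2^{-j}\le h_0$, where $h_0\le1$ will be chosen small. Take a real $\varphi\in C_0^\infty$, supported in $\{1/2\le|\xi|\le2\}$, with $\sum_{j\in\mathbb Z}\varphi(2^{-j}\xi)=1$ for $\xi\ne0$. The multiplier $1-\sum_h\varphi(hD)$ has a bounded symbol with compact support, so it maps $L^2$ into $L^q$. Split $\varphi$ into finitely many real functions $\psi\in C_0^\infty$, each supported in a ball
\[
B=\{|\xi-\xi_0|\le1/20\},\qquad 1/2\le|\xi_0|\le2.
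\]
It suffices to estimate $\sum_h\psi(hD)u$ for one such $\psi$. By Fatou's lemma we may take the sum finite, provided the bounds are uniform.

We treat an exterior and a local setting together. Each specifies a set $E$, a time $T_h$ and a cut-off $\chi_1$.
\begin{itemize}
\item[(E)] $\mu>0$, $\nu\ge1$, $E=\{|y|\ge R_0,\ y\cdot\xi_0\ge0\}$ with $R_0\ge1$, $T_h=2T$, and $\chi_1\equiv1$.
\item[(L)] $\mu=\nu=0$, $E=\{|y|\le R_1\}$ with $R_1$ arbitrary, $T_h=\delta h$ with $\delta\le1$, and $\chi_1\in C_0^\infty(\R^d;\R)$ equals $1$ for $|x|\le2R_1+4$.
\end{itemize}
Fix a real $\theta\in C_0^\infty(\R^d\setminus\{0\})$ equal to $1$ for $1/4\le|\xi|\le3$, and put
\[
\Pi_h=\chi_1\theta(hD),\qquad
e_{h,y}(x)=(2\pi h)^{-d}\int e^{i(x-y)\cdot\eta/h}\psi(\eta)\,d\eta .
\]
Then $\psi(hD)v(y)=(v,e_{h,y})$ and $\norm{e_{h,y}}^2\lesssim h^{-d}$. The following result is proved in Section \ref{parametrix}.

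\begin{proposition}\label{source}
One can choose $R_0$ in \emph{(E)}, depending only on $H$, or $\delta$ in \emph{(L)}, and then $h_0$, so that for all $y\in E$
\begin{align}
\sum_{h:\,T_h\ge t}|(e^{-itH}e_{h,y},e_{h,x})|&\lesssim t^{-d/2},&&t>0,\ x\in\R^d,\label{disp}\\
\norm{(1-\Pi_h)e^{-itH}e_{h,y}}&\lesssim h\jb{y}^{-d},&&0\le t\le T_h.\label{micro}
\end{align}
\end{proposition}

We shall use the theorem of Keel-Tao \cite[Theorem 1.2]{KT} in the following form. Let $\mathcal H$ be a Hilbert space, and let $U(t):\mathcal H\to L^2(E)$ be uniformly bounded with
\[
\norm{U(t)U(t')^*}_{L^1(E)\to L^\infty(E)}\lesssim|t-t'|^{-d/2},\qquad t\neq t'.
\]
Then $\norm{U(t)f}_{L^p(\R;L^q(E))}\lesssim\norm{f}_{\mathcal H}$ for every admissible pair.

\begin{proposition}\label{sum}
For each $h$, let $\cI_h$ be a finite family of disjoint intervals covering $[-T,T]$. For $I\in\cI_h$, let $s_{h,I}$ satisfy $0\le s_{h,I}-t\le T_h$ for all $t\in I$. Then, with a constant independent of these choices,
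\[
\Big\|\sum_h\psi(hD)u\Big\|_{L^p([-T,T];L^q(E))}^2
\lesssim\norm{u_0}^2+\sum_h\sum_{I\in\cI_h}\norm{\Pi_h^*u(s_{h,I})}^2 .
\]
\end{proposition}

\begin{proof}
Let $y\in E$, $t\in I\in\cI_h$, $s=s_{h,I}$ and $f_{h,I}=e^{isH}\Pi_h^*u(s)$. By \eqref{micro},
\[
\psi(hD)u(t,y)=(u(s),e^{-i(s-t)H}e_{h,y})
=\big(\psi(hD)e^{-itH}f_{h,I}\big)(y)+O(h\jb{y}^{-d})\norm{u_0}.
\]
The errors are summable in $L^\infty_tL^q_y$. The main terms add up to $U(t)f$, where $f=(f_{h,I})\in\mathcal H:=\bigoplus_{h,I}L^2(\R^d)$ and
\[
U(t)f=\mathbf 1_E\sum_{h,I}\mathbf 1_I(t)\,\psi(hD)e^{-itH}f_{h,I}.
\]
For given $t$ and $h$ at most one $I$ contributes, and the supports of the $\psi(h\,\cdot)$ have bounded overlap. Hence $U(t)$ is uniformly bounded. The kernel of $U(t)U(t')^*$ on $E\times E$ is the sum of $(e^{-i(t-t')H}e_{h,y},e_{h,x})$ over those $h$ for which $t$ and $t'$ lie in the same interval of $\cI_h$. For these $h$ we have $|t-t'|\le T_h$. If $t>t'$, the kernel is therefore $O(|t-t'|^{-d/2})$ by \eqref{disp}. If $t<t'$, take the adjoint. The Keel-Tao theorem now gives the result.
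\end{proof}

\section{The parametrix}\label{parametrix}
Fix $y\in E$ and $h$. We rescale time and study $e^{-ithH}e_{h,y}$ for $0\le t\le T_h/h$. Put
\[
\rho=\jb{y}+t,\qquad\Omega_t=\{x;\ |x-y-t\xi_0|<\rho/4\},
\]
and
\begin{align*}
m&=\rho^{-1-\mu}+h^2,&\ep&=\mu^{-1}R_0^{-\mu}+2Th_0&&\text{in (E)},\\
m&=1,&\ep&=\delta&&\text{in (L)}.
\end{align*}
In both settings $\int_0^{T_h/h}m\,dt\le\ep$. In (E) we have $|y+t\xi_0|\ge(|y|^2+t^2/4)^{1/2}\ge\rho/3$, so $|x|\ge\rho/12$ on $\Omega_t$. In (L), $\rho$ is comparable to $1$ and $\Omega_t\subset\{|x|\le2R_1+4\}$. In either case, for $x\in\Omega_t$ and $|\alpha|\ge1$,
\begin{equation}\label{coef}
|\partial^\alpha a|+h^2|\partial^\alpha V|\le C_\alpha m\rho^{1-|\alpha|},\qquad
|\partial^\alpha a|\le C_\alpha\rho^{-|\alpha|},
\end{equation}
with $C_\alpha$ independent of $R_0$, $T$ and $\delta$.

Let $p_h=k+h^2V$. For $\eta\in B$, let $(X,\Xi)(t,\eta)$ solve
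\[
\dot X=a(X)\Xi,\qquad\dot\Xi=-\partial_xp_h(X,\Xi),\qquad(X,\Xi)|_{t=0}=(y,\eta).
\]

\begin{lemma}\label{flow}
If $\ep$ is below a threshold independent of $T$, then $|X-y-t\xi_0|\le\rho/8$ and, for all $\beta$,
\begin{equation}\label{flowest}
|\partial_\eta^\beta(\Xi-\eta)|\le C_\beta\ep,\qquad
|\partial_\eta^\beta(X-y-ta(y)\eta)|\le C_\beta\ep t .
\end{equation}
\end{lemma}

\begin{proof}
As long as $X\in\Omega_t$ and $|\Xi|\le3$, both $\dot\Xi$ and $\frac{d}{dt}a(X)$ are $O(m)$ by \eqref{coef}. Hence $\Xi-\eta$ and $a(X)-a(y)$ are $O(\ep)$, which gives \eqref{flowest} for $\beta=0$. It follows that $|X-y-t\xi_0|$ is at most $(1/20+C\ep)t$ in (E), where $a(y)=\Id+O(\ep)$, and at most $C\ep$ in (L). For small $\ep$ it is thus at most $\rho/8$, and $|\Xi|\le5/2$. By continuity these bounds hold on the whole time interval.

Next we show by induction on $|\beta|\ge1$ that $X_\beta=\partial_\eta^\beta X$ is $O(t)$ and $\Xi_\beta=\partial_\eta^\beta\Xi$ is $O(1)$. Differentiate the equations, and use \eqref{coef}, the induction hypothesis and $t\le\rho$. This gives
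\[
|\dot X_\beta|\lesssim m|X_\beta|+|\Xi_\beta|+1,\qquad
|\dot\Xi_\beta|\lesssim m\big(\rho^{-1}|X_\beta|+|\Xi_\beta|+1\big),
\]
with $X_\beta(0)=0$ and $|\Xi_\beta(0)|\le1$. Gronwall's lemma applied to the first inequality yields $|X_\beta(t)|\lesssim t(1+\sup_{[0,t]}|\Xi_\beta|)$. Inserting this in the second and applying the lemma again, we get $\Xi_\beta=O(1)$, and so $X_\beta=O(t)$. All $\eta$-derivatives of $\dot\Xi$ and $\frac{d}{dt}a(X)$ are therefore $O(m)$, and \eqref{flowest} follows as for $\beta=0$.
\end{proof}

We now fix $R_0$ and $h_0$, or $\delta$, so that $\ep$ is small; only $h_0$ depends on $T$. By \eqref{flowest}, $1/4\le|\Xi|\le3$, and the Jacobian matrix $J=\partial_\eta\Xi$ has an inverse which is bounded with all its $\eta$-derivatives. Also, for $t>0$, the map $\eta\mapsto X$ is injective on the convex set $B$, and
\begin{equation}\label{spread}
|\det\partial_\eta X|\gtrsim t^d,\qquad t\lesssim|X-y|\lesssim t .
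\end{equation}

For amplitudes $c(t,x,\eta)$ supported in $\eta\in\supp\psi$, define
\begin{gather*}
I[c](t,x)=(2\pi h)^{-d}\int e^{i\Phi/h}c\,d\eta,\\
\Phi=\Xi\cdot(x-X)+\int_0^t\big(\Xi\cdot\dot X-p_h(X,\Xi)\big)\,ds .
\end{gather*}
By Hamilton's equations, the $\eta_j$-derivative of the last integrand is $\frac{d}{ds}(\Xi\cdot\partial_{\eta_j}X)$. Therefore
\begin{equation}\label{phase}
\partial_\eta\Phi=J^{\mathsf T}(x-X),\qquad
\partial_t\Phi=-p_h(X,\Xi)-\partial_xp_h(X,\Xi)\cdot(x-X).
\end{equation}
Integrating by parts, we obtain for vector-valued amplitudes $v$ the formula on which the section rests:
\begin{equation}\label{ibp}
I[(x-X)\cdot v]=hI[\cD v],\qquad\cD v:=i\operatorname{div}_\eta(J^{-1}v).
\end{equation}

\begin{lemma}\label{point}
Fix $(t,x)$, and suppose that $|\partial_\eta^\beta c|\le C_\beta$ for all $\beta$. Then, for every $N$,
\begin{align}
|I[c]|&\lesssim h^{-d}\int_B\Big\langle\frac{x-X}{\ell}\Big\rangle^{-N}d\eta&&\text{if }\ell\ge\max(h,\sqrt{ht}),\label{bump}\\
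|I[c]|&\lesssim\Big(\frac{h}{\rho+|x|}\Big)^N&&\text{if }x\notin\Omega_t.\label{tail}
\end{align}
\end{lemma}

\begin{proof}
Put $Z=(x-X)/\ell$ and $\lambda=h/\ell\le1$. For $\beta\ne0$ we have $|(\lambda\partial_\eta)^\beta Z|\lesssim ht/\ell^2\le1$. Since $1=\jb{Z}^{-2}(1+Z\cdot Z)$, formula \eqref{ibp} gives
\[
I[c]=I[c'],\qquad c'=\jb{Z}^{-2}c+\lambda\cD(\jb{Z}^{-2}Zc).
\]
If all $(\lambda\partial_\eta)^\beta c$ are $O(\jb{Z}^{-j})$, then all $(\lambda\partial_\eta)^\beta c'$ are $O(\jb{Z}^{-j-1})$. Repeating this $N$ times proves \eqref{bump}. If $x\notin\Omega_t$, Lemma \ref{flow} gives $|x-X|\ge\frac12|x-y-t\xi_0|\gtrsim\rho+|x|$. With $\ell=\sqrt{h\rho}$ we then have $|Z|^2\gtrsim(\rho+|x|)/h$, and \eqref{tail} follows.
\end{proof}

\begin{lemma}\label{approx}
For every $N$ there is an amplitude $b(t,\eta)$, with uniformly bounded $\eta$-derivatives, such that
\[
\norm{e^{-ithH}e_{h,y}-I[b](t)}\lesssim(h/\jb{y})^N,\qquad0\le t\le T_h/h .
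\]
\end{lemma}

\begin{proof}
Let $k_1(x,\xi)=-\frac i2\sum_{j,l}\partial_{x_j}a^{jl}(x)\xi_l$. Since $\Phi$ is affine in $x$, every $b(t,\eta)$ satisfies
\begin{equation}\label{exact}
(hD_t+h^2H)I[b]=I\big[hD_tb+\big(\partial_t\Phi+p_h(x,\Xi)+hk_1(x,\Xi)\big)b\big].
\end{equation}

We first work on $\Omega_t$. Write $c=\cO(w)$ if $|\partial_x^\alpha\partial_\eta^\beta c|\le C_{\alpha\beta}w\rho^{-|\alpha|}$ for $x\in\Omega_t$, $\eta\in B$ and all $\alpha,\beta$. Thus $x-X=\cO(\rho)$, while $\Xi$ and $J^{-1}$ are $\cO(1)$. Let $c^\circ=c|_{x=X}$. The ball $\Omega_t$ is convex and contains $X$. So if $c=\cO(w)$, then $c^\circ=\cO(w)$ and
\[
c=c^\circ+(x-X)\cdot v,\qquad v=\int_0^1(\partial_xc)(t,X+s(x-X),\eta)\,ds=\cO(w/\rho).
\]
Setting $Lc=\cD v$, we obtain from \eqref{ibp}
\begin{equation}\label{freeze}
I[c]=I[c^\circ]+hI[Lc],\qquad Lc=\cO(w/\rho).
\end{equation}
Similarly, \eqref{phase}, \eqref{coef} and Taylor's formula give
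\[
\partial_t\Phi+p_h(x,\Xi)=(x-X)\cdot Q(x-X)
\]
with a matrix $Q=\cO(m/\rho)$, and $k_1(x,\Xi)=\cO(m)$. By \eqref{ibp}, identity \eqref{exact} becomes
\begin{equation}\label{reduced}
(hD_t+h^2H)I[b]=hI[D_tb+Mb],\qquad Mb:=\cD\big(bQ(x-X)\big)+k_1b .
\end{equation}
If $b=\cO(w)$, then $Mb=\cO(mw)$. The term of $Mb$ in which $b$ is differentiated vanishes at $x=X$. Hence $(Mb)^\circ=\gamma b$, where $\gamma=(M1)^\circ=\cO(m)$.

Starting from $r_0=0$, define $b_j(t,\eta)$ and $r_{j+1}(t,x,\eta)$ by
\[
D_tb_j+\gamma b_j+r_j^\circ=0,\qquad r_{j+1}=L(Mb_j+r_j),
\]
with $b_0(0)=\psi$ and $b_j(0)=0$ for $j\ge1$. These are scalar linear ordinary differential equations in $t$, and they preserve the support in $\eta$. Since $\int m\,dt\le\ep$, induction gives $b_j=\cO(\jb{y}^{-j})$ and $r_j=\cO(m\jb{y}^{-j})$. By \eqref{freeze}, $I[D_tb_j+Mb_j+r_j]=hI[r_{j+1}]$. For $b=\sum_{j<n}h^jb_j$, the right side of \eqref{reduced} therefore telescopes:
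\[
(hD_t+h^2H)I[b]=h^{n+1}I[r_n]=O(h^{n+1-d}\jb{y}^{-n})\quad\text{on }\Omega_t .
\]
The volume of $\Omega_t$ is $O(\rho^d)$, and $\rho\lesssim\jb{y}/h$.

Outside $\Omega_t$ we apply \eqref{tail} directly to \eqref{exact}. The amplitude there and all its $\eta$-derivatives are $O((\rho+|x|)^2)$; note that $p_h(X,\Xi)=p_h(y,\eta)$. Taking $n$ large, we conclude that
\[
\norm{(hD_t+h^2H)I[b]}\lesssim(h/\jb{y})^{N+2}.
\]
Now $I[b]$ is a smooth function of $t$ with values in the Schwartz class, $I[b](0)=e_{h,y}$, and $t\lesssim h^{-1}$. Duhamel's formula finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{source}]
Apply Lemma \ref{approx} with $N=d+1$. The function $I[b]$ is a superposition of the plane waves $e^{ix\cdot\Xi/h}$, so
\[
\theta(hD)I[b]=I[b],\qquad\psi(hD)I[b]=I[\psi(\Xi)b].
\]
In particular $(1-\Pi_h)I[b]=(1-\chi_1)I[b]$. This is zero in (E). In (L) it vanishes on $\Omega_t$ and is controlled by \eqref{tail}. Thus \eqref{micro} holds.

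For \eqref{disp} we return to the original time $t$. Each term is $O(h^{-d})$, so the terms with $h^2\ge t$ contribute $O(t^{-d/2})$. If $h^2<t\le T_h$, then
\[
(e^{-itH}e_{h,y},e_{h,x})=I[\psi(\Xi)b](t/h,x)+O(h).
\]
Use \eqref{bump} with $\ell=\sqrt t$, and change variables to $z=X(t/h,\eta)$. By \eqref{spread},
\[
|I[\psi(\Xi)b](t/h,x)|\lesssim t^{-d}\int_{C^{-1}t/h\le|z-y|\le Ct/h}\Big\langle\frac{x-z}{\sqrt t}\Big\rangle^{-d-1}dz .
\]
These annuli have bounded overlap as $h$ varies, so the sum over $h$ is $O(t^{-d/2})$. Finally $\sum_hh\lesssim1\lesssim t^{-d/2}$, since $t$ is bounded.
\end{proof}

\section{Proof of Theorem \ref{main} (i)}\label{proof_i}
Apply Proposition \ref{sum} in the setting (E), with the single interval $I=[-T,T]$ and $s_{h,I}=T$. Since $\sum_h\norm{\theta(hD)u(T)}^2\lesssim\norm{u_0}^2$, we obtain the required bound for $\sum_h\psi(hD)u$ on $\{|y|\ge R_0,\ y\cdot\xi_0\ge0\}$.

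The coefficients of $H$ are real, so $v(t)=\overline{u(-t)}$ is also a solution, and $|\psi(hD)u(t)|=|\psi(-hD)v(-t)|$. The same bound, applied to $v$, $\psi(-\,\cdot)$ and $-\xi_0$, covers $\{|y|\ge R_0,\ y\cdot\xi_0\le0\}$. This proves \eqref{ext}. \qed

\section{Proof of Theorem \ref{main} (ii)}\label{proof_ii}
Assume \eqref{LS}, and use the setting (L) with $\supp\chi\subset E$. Cover $[-T,T]$ by consecutive intervals $I$ of length $\delta h/2$, starting at $-T$. Let $s_{h,I}$ minimize $\norm{\Pi_h^*u(s)}$ on the closure of $I+\delta h/2$. A minimum does not exceed the mean, so
\begin{align*}
\sum_{h,I}\norm{\Pi_h^*u(s_{h,I})}^2
&\le\sum_h\frac2{\delta h}\int_{-T}^{T+1}\norm{\theta(hD)\chi_1u(s)}^2ds\\
&\lesssim\int_{-T}^{T+1}\norm{\jb{D}^{1/2}\chi_1u(s)}^2ds\lesssim\norm{u_0}^2 .
\end{align*}
Proposition \ref{sum} gives \eqref{loc}. The next lemma therefore completes the proof of Theorem \ref{main}.

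\begin{lemma}[cf. Doi \cite{Doi}]
Let Assumption \ref{A} hold with $\mu=\nu=0$, and let $k$ be non-trapping and satisfy Assumption \ref{B}. Then \eqref{LS} holds.
\end{lemma}

\begin{proof}
We use the standard calculus of the classes $S^m=S^m_{1,0}$, the Calder\'on-Vaillancourt theorem, and the sharp G\aa rding inequality \cite[Theorem 18.1.14]{Ho}. The last says that a non-negative symbol $r\in S^1$ satisfies $\operatorname{Re}(r(x,D)v,v)\ge-C\norm{v}^2$, with $C$ controlled by finitely many seminorms of $r$.

\textbf{Escape function.} Let $Y=(2k)^{-1/2}H_k$ for $\xi\ne0$; its flow commutes with dilations in $\xi$. Choose $c>0$ and $0\le\chi_2\in C_0^\infty(\R^d)$ with $Y^2f+\chi_2\ge2c$ everywhere. If $F>\max_{\supp\chi_2}f$, the open set $\{f>F,\ Yf>0\}$ is invariant under the forward flow and does not meet $\supp\chi_2$. Every orbit enters it, by non-trapping. By compactness, orbits starting over a given compact set do so within a uniform time. Hence
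\[
w=-\int_0^\infty\chi_2\circ\exp(tY)\,dt
\]
is smooth, bounded and homogeneous of degree $0$ in $\xi$, and $Yw=\chi_2$. For large $R$, the function $g=Yf+\phi(\jb{x}/R)w$ satisfies
\[
Yg\ge c,\qquad|\partial_x^\alpha\partial_\xi^\beta g|\le C_{\alpha\beta}\jb{x}|\xi|^{-|\beta|}.
\]
Put $\sigma=g/(K+\jb{x})$ with $K>0$. Since $Y\jb{x}$ is bounded, there is $\kappa>0$, independent of $K$, such that
\[
Y\sigma=\frac{Yg-\sigma Y\jb{x}}{K+\jb{x}}\ge\frac{c}{2(K+\jb{x})}\qquad\text{where }|\sigma|\le2\kappa .
\]
Take $K$ so large that $|\sigma|\le\kappa$ over $\supp\chi$, and let $b=\int_0^\sigma\phi(s/\kappa)\,ds$. Then $|\partial_x^\alpha\partial_\xi^\beta b|\le C_{\alpha\beta}|\xi|^{-|\beta|}$, and $H_kb\gtrsim\chi^2|\xi|$ everywhere.

\textbf{Commutator.} The symbols
\[
b_n=b\,\phi(\jb{x}/|\xi|)\,\phi(k/n),\qquad n\ge1,
\]
have compact support and are bounded in $S^0$. All bounds below are uniform in $n$. The field $H_k$ annihilates $\phi(k/n)$, and $H_k\phi(\jb{x}/|\xi|)$ is bounded. Hence, for some $c',C,C_0>0$,
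\[
H_kb_n\ge c'\chi^2\Lambda_n(\xi)-C,\qquad\Lambda_n(\xi)=\jb{\xi}\phi(C_0|\xi|^2/n).
\]
Let $B_n=b_n(x,D)$. Modulo bounded operators, $i[H-V,B_n]$ is $(H_kb_n)(x,D)$. To treat $V$, write
\[
V(x)-V(x')=\nabla V(x)\cdot(x-x')+(x-x')\cdot W(x,x')(x-x'),
\]
where the matrix $W$ is bounded with all its derivatives. Then $[V,B_n]$ has the amplitude $i\nabla V\cdot\partial_\xi b_n-\sum W_{jl}\partial_{\xi_j}\partial_{\xi_l}b_n$. This is bounded with all its derivatives, because $\jb{x}\le2|\xi|$ on $\supp b_n$. So $[V,B_n]$ is bounded on $L^2$.

The kernel of $B_n$ is a Schwartz function, so we may differentiate $(B_nu,u)$ in $t$. The sharp G\aa rding inequality gives
\[
\frac d{dt}\operatorname{Re}(B_nu,u)=\operatorname{Re}(i[H,B_n]u,u)\ge c'(\Lambda_n(D)\chi u,\chi u)-C\norm{u_0}^2 .
\]
Integrating over $[-T,T]$ and letting $n\to\infty$, we obtain \eqref{LS}.
\end{proof}

\appendix
\section{Proof of Proposition \ref{counter}}\label{appendix}
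We construct a planar metric with infinitely many stable closed geodesics passing near the origin. These carry the usual concentrated quasimodes; cf. \cite{Ra}. We then add a third variable with a force that destroys all trapping, but is too weak along the geodesics to disturb the quasimodes.

Points of $\R^3$ are written $(x,z)$ with $x\in\R^2$, and the dual variables are $(\xi,\zeta)$. A function $F(x)$ is a \emph{symbol of order $j$} if $|\partial^\alpha F|\le C_\alpha\jb{x}^{j-|\alpha|}$ for all $\alpha$.

\medskip\noindent\textbf{Rounding a corner.}
Fix an even function $0\le\kappa\in C_0^\infty(\R)$ with integral $1$. The curve with curvature $\omega\kappa(s)$ rounds a corner of turning angle $\omega\in[0,3\pi/4]$. In its normal coordinates the Euclidean metric is $(1-\omega\kappa(s)r)^2ds^2+dr^2$. Replace $r$ inside the bracket by $r(1-\phi(r/r_0))$, with $r_0$ small and fixed. The metric becomes $ds^2+dr^2$ near the curve. The change has compact support, is smooth in $\omega$, and vanishes for $\omega=0$.

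After a dilation we obtain the following. A corner at $x_0$, with $|x_0|\ge1$, can be rounded inside the disc $|x-x_0|\le\vartheta|x_0|$, for any $0<\vartheta\le1/10$. The metric is made equal to $ds^2+dr^2$ near the rounded curve by adding to the inverse metric a matrix $G$, supported in this disc, with
\begin{equation}\label{corner}
|G|\le1/2,\qquad|\partial^\alpha G|\le C_\alpha\omega(\vartheta\jb{x})^{-|\alpha|}.
\end{equation}

\medskip\noindent\textbf{The planar metric.}
We define closed curves $\gamma_n$ and compact sets $K_n\subset\{x_2>0\}$ by induction, with $K_0=\emptyset$. Choose $0<h_n\le1/n$ and $L_n\ge n$ such that $K_{n-1}\subset\{x_2>2h_n,\ |x|<L_n/2\}$. Start horizontally to the right from $(0,h_n)$. Turn left at vertices with $x_1=L_n,2L_n,4L_n,\dots$ until the direction is $(1,1)$. At these vertices we require that the discs lie in $\{x_2>0\}$ and that $\omega\le\vartheta^n$. This is possible: once the first turn is made, all later vertices lie in a fixed sector $x_2\ge c|x|$, so one value of $\vartheta$ serves for them and finitely many equal turns suffice.

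Continue straight to a vertex with $|x|=R_n$ large. Turn there by $3\pi/4$, with $\vartheta=1/10$, and return horizontally to the $x_2$-axis. Reflect in that axis and round the corners to obtain $\gamma_n$. We call the two discs at $|x|=R_n$ \emph{large}. The discs are disjoint from each other and from $K_{n-1}$, and $\gamma_n$ encloses $K_{n-1}$.

Let $F_n$ be the union of these discs and the closed region bounded by $\gamma_n$. Then $F_n\subset\{x_2\ge c_n\jb{x}\}$, with $c_n>0$ independent of the large number $R_n$. Let $\dist$ be the distance for the metric $|dx|/\jb{x}$. There is thus $0<\delta_n\le1/100$, independent of $R_n$, such that
\[
K_n:=\{\dist(x,F_n)\le4\delta_n\}\subset\{x_2>0\}.
\]
We now fix $R_n\ge\delta_n^{-n-1}$. The sets $K_n$ increase and exhaust the upper half-plane.

By mollifying an indicator function, choose $0\le\phi_n\le1$ supported where $\delta_n\le\dist(x,F_n)\le4\delta_n$, equal to $1$ where $2\delta_n\le\dist(x,F_n)\le3\delta_n$, and with $|\partial^\alpha\phi_n|\le C_\alpha(\delta_n\jb{x})^{-|\alpha|}$. Then
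\[
w_0=\jb{x}^{-1}\sum_n\delta_n^n\phi_n
\]
is a symbol of order $-1$, is $o(|x|^{-1})$, and vanishes near each $\gamma_n$. Moreover,
\begin{equation}\label{barrier}
\int w_0\,|dx|\ge\delta_n^{n+1}\ge R_n^{-1}\quad\text{along any path from $F_n$ to $\R^2\setminus K_n$.}
\end{equation}

Let $A_0$ be $\Id$ plus all the matrices $G$, with one further change. In a thin tube around $\gamma_n$, contained in $K_n\setminus K_{n-1}$, add a cut-off multiple of $\ep_n^2r^2\,\partial_s\otimes\partial_s$, so that the metric near $\gamma_n$ becomes $(1+\ep_n^2r^2)^{-1}ds^2+dr^2$. We take $\ep_n>0$ so small that this term and its first $n$ derivatives are bounded by $2^{-n-2}\jb{x}^{-n-1}$. By \eqref{corner}, $A_0$ is a symbol of order $0$ with $1/2\le A_0\le2$, and
\begin{equation}\label{almostflat}
|x||\nabla A_0|\to0\quad\text{as $|x|\to\infty$ outside the large discs.}
\end{equation}

\medskip\noindent\textbf{The third variable.}
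Let $w(x)$ be a symbol of order $-1$ with $0\le w\le\jb{x}^{-1}/8$. Put $\sigma=z/\jb{x}$, $\lambda=\exp(-3z/\jb{(x,z)})$ and
\[
A=\phi(\sigma)(A_0-zw\Id)+(1-\phi(\sigma))\lambda\Id,\qquad2k=A\xi\cdot\xi+\zeta^2 .
\]
These coefficients are uniformly elliptic and satisfy Assumption \ref{A} with $\mu=0$. Let $H^w$ be the corresponding operator, with $V=0$.

We have $1/4\le A_0-zw\Id\le9/4$ for $|\sigma|\le2$, while $\lambda<1/4$ for $\sigma\ge1$ and $\lambda>9/4$ for $\sigma\le-1$. The term of $\partial_zA$ containing $\phi'$ is therefore non-positive. Also $-\partial_z\lambda=3\lambda\jb{x}^2\jb{(x,z)}^{-3}$. Hence, for every $Z>0$ and some $c_Z>0$,
\begin{equation}\label{force}
-\partial_zA\ge0\ \text{ everywhere},\qquad-\partial_zA\ge c_Zw\Id\ \text{ for }|z|\le Z .
\end{equation}

\medskip\noindent\textbf{Failure of \eqref{loc}.}
Near $\gamma_n\times[-1,1]$, use the coordinates $(s,r,z)$ and conjugate by the square root of the Jacobian. Then $2H^{w_0}$ becomes $-(1+\ep_n^2r^2)\partial_s^2-\partial_r^2-\partial_z^2$ plus a smooth function. Indeed, the two operators are real and symmetric and have the same principal part. Consider
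\[
v=\tau^{1/4}e^{i\tau s-\ep_n\tau r^2/2}\phi(r/r_n)\phi(2z),\qquad2\Lambda=\tau^2+\ep_n\tau,
\]
where $r_n$ is small and $\tau\to\infty$ through multiples of $2\pi/|\gamma_n|$. The norms $\norm{v}$ and $\norm{(H^{w_0}-\Lambda)v}$ stay bounded. For $q>2$, the $L^q$ norm of $v$ on $\mathcal B=\{|(x,z)|\le3\}$ tends to infinity. We can thus choose $\Lambda_n\in\R$ and $v_n\in C_0^\infty$, supported over $K_n\setminus K_{n-1}$, with
\[
\norm{v_n}+\norm{(H^{w_0}-\Lambda_n)v_n}\le1,\qquad\norm{v_n}_{L^{2+1/n}(\mathcal B)}\ge n .
\]

Take non-negative functions $g_j\in C_0^\infty(\{x_2\ne0\})$ with no common zero in $\{x_2\ne0\}$, and put $w=w_0+\sum_ja_jg_j$ with $a_j>0$. Each $g_j$ meets the supports of only finitely many $v_n$, and $H^w$ depends affinely on $w$. If the $a_j$ decrease fast enough, then $w$ is a symbol of order $-1$, $w\le\jb{x}^{-1}/8$, $w=o(|x|^{-1})$, and $\norm{(H^w-H^{w_0})v_n}\le1$ for all $n$. We fix this $w$ and set $H=H^w$.

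Let $\chi=1$ on $\mathcal B$. If \eqref{loc} held, we could average the identity
\[
v=e^{-it(H-\Lambda)}v+i\int_0^te^{-is(H-\Lambda)}(H-\Lambda)v\,ds
\]
over $0\le t\le T$ and obtain $\norm{\chi v}_{L^q}\lesssim\norm{v}+\norm{(H-\Lambda)v}$, uniformly in $\Lambda\in\R$. For $q>2$, the sequence $v_n$ contradicts this.

\medskip\noindent\textbf{Non-trapping.}
By time reversal it is enough to consider $t\to+\infty$. Along an orbit with $k>0$, \eqref{force} gives $\ddot z=-\frac12\partial_zA\,\xi\cdot\xi\ge0$. If $|z|\to\infty$, there is nothing to prove. Otherwise the convex function $z$ decreases to a finite limit, $\zeta=\dot z\to0$, and $\int_0^\infty t\ddot z\,dt<\infty$. By conservation of $k$, both $|\xi|$ and $|\dot x|$ are then bounded above and below for large $t$. So \eqref{force} yields
\begin{equation}\label{finite}
\int_0^\infty t\,w(x(t))\,dt<\infty .
\end{equation}

Suppose that $x(t)$ is bounded. Then $w(x(t))$ is Lipschitz and integrable, so it tends to $0$. Since $w>0$ for $x_2\ne0$, we get $x_2\to0$. As $\ddot x$ is bounded, also $\dot x_2\to0$. Then $|\dot x_1|$ is bounded below for large $t$, which is impossible.

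Suppose that $x(t)$ is unbounded but does not tend to infinity. Then $|x(t)|$ has arbitrarily large local maxima. At large $|x|$ we have $A=A_0-zw\Id$, because $z$ is bounded. Outside the large discs, \eqref{almostflat} and the decay of $w$ give
\[
\tfrac12(|x|^2)''=|\dot x|^2+x\cdot\ddot x=|\dot x|^2+o(1)>0 .
\]
The orbit must therefore visit a large disc of $\gamma_n$ for infinitely many $n$. Such a visit occurs at a time $t\ge cR_n$, and afterwards the orbit leaves $K_n$. By \eqref{barrier}, $\int_{cR_n}^\infty t\,w(x(t))\,dt\gtrsim1$ for infinitely many $n$, contrary to \eqref{finite}. Hence $|x(t)|\to\infty$, and $k$ is non-trapping. \qed

\end{document}
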